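\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amsfonts, amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\ep}{\epsilon}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\mx}{\mathcal{X}}
\newcommand{\var}{\mathrm{Var}}
\numberwithin{equation}{section}

\begin{document}
\title{The sample size of importance sampling, to within seven samples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chatterjee and Diaconis showed that importance sampling from $\mu$ with target $\nu$ needs about $\exp(D(\nu\|\mu))$ samples, on the logarithmic scale, when the log-likelihood ratio is concentrated. We remove the concentration hypothesis and determine the sample size itself. For every atomless $\mu$ and every $\nu\ll\mu$, the number of samples needed for mean absolute error $\ep$ over the unit ball of $L^2(\nu)$ differs by less than seven from
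\[
\sup_A \frac{\log(4\nu(A)/\ep^2)}{2\mu(A)}\,.
\]
We also find the exact exponential rate at which the failure probability of the best possible estimator decays. The results are applied to Gibbs measures, where they give the sample size up to a factor $1+o(1)$.
\end{abstract}

\maketitle

\section{Theory}\label{theory}
Let $\nu\ll\mu$ be probability measures on a measurable space $\mx$, and put $\rho=d\nu/d\mu$. Throughout, $X_1,X_2,\ldots$ are i.i.d.\ with law $\mu$, and $Y$ has law $\nu$. The integral $I(f)=\int f\,d\nu$ is estimated by
\[
I_n(f):=\frac1n\sum_{i=1}^n f(X_i)\rho(X_i)\,.
\]
Write $\|f\|$ for the $L^2(\nu)$ norm, and define the worst-case error
\[
R_n:=\sup_{\|f\|\le1}\ee|I_n(f)-I(f)|\,.
\]
The main theorem of Chatterjee and Diaconis \cite{cd} states that if $L=D(\nu\|\mu)=\ee\log\rho(Y)$ and $n=e^{L+t}$ with $t\ge0$, then
\begin{equation}\label{cd}
R_n\le e^{-t/4}+2\sqrt{\pp(\log\rho(Y)>L+t/2)}\,.
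\end{equation}
It also states that $I_n(1)$ is likely to be too small when $\log n$ is below $L$ by much more than the fluctuations of $\log\rho(Y)$. The sample size is thereby located up to a factor that is exponential in those fluctuations. The optimal form of \eqref{cd} was left open.

We give three main results, whose proofs are in Section \ref{proofs}. Earlier work is reviewed at the end of this section.

The governing quantity is the power of the best test of $\mu$ against $\nu$ at level $u\ge0$,
\[
\beta(u):=\max\biggl\{\int\phi\,d\nu:\ 0\le\phi\le1,\ \int\phi\,d\mu\le u\biggr\}\,.
\]
By the Neyman--Pearson lemma,
\begin{equation}\label{np}
\beta(u)=\inf_{a\ge0}\,(au+\Delta(a))\,,\qquad \Delta(a):=\int(\rho-a)^+d\mu\,.
\end{equation}
The function $\beta$ is concave, continuous and nondecreasing, with $\beta(0)=0$ and $\min\{u,1\}\le\beta(u)\le1$. It depends only on the law of $\rho(Y)$. Let
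\[
\Psi(t):=2\sup_{u\ge0}e^{-tu}\sqrt{\beta(u)}\quad\text{for } t>0,
\]
and let $\Psi(t):=2$ for $t\le0$. The first theorem says that $R_n$ is $\Psi(n)$, up to a bounded shift of $n$.

\begin{thm}\label{errthm}
For all $\mu$, $\nu$ and $n\ge1$, we have $R_n\le\Psi(n-6)$. If $\mu$ has no atoms, then
\[
\Psi(n+\tfrac12)\le R_n\le\Psi(n-6)\,.
\]
More generally, if every atom of $\mu$ has mass at most $\eta$, then $R_n\ge(1-2n\eta)\Psi(n+\frac12)$.
\end{thm}

Inverting $\Psi$ gives the second theorem. For $0<\ep<2$, let $n(\ep)$ be the least $n$ with $R_n\le\ep$, and let
\begin{equation}\label{ndef}
N(\ep):=\sup_{u>0}\frac{\log(4\beta(u)/\ep^2)}{2u}\,.
\end{equation}

\begin{thm}\label{sizethm}
For all $\mu$, $\nu$ and $\ep\in(0,2)$, we have $n(\ep)<N(\ep)+7$. If $\mu$ has no atoms, then
\[
N(\ep)-\tfrac12\le n(\ep)<N(\ep)+7\,,
\]
and $N(\ep)$ is the supremum of $\log(4\nu(A)/\ep^2)/(2\mu(A))$ over all sets $A$ with $\mu(A)>0$.
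\end{thm}

Nothing is assumed about $\log\rho(Y)$, and $D(\nu\|\mu)$ may be infinite. Some restriction on atoms is needed for the lower bounds, since $R_n=0$ when $\mu$ is a point mass. However, multiplying both measures by the uniform law on $[0,1]$ removes the atoms without changing the law of $\rho(Y)$. So for every pair $(\mu,\nu)$, Theorem \ref{errthm} is, up to the shift, the best bound that depends only on this law, as \eqref{cd} does. We do not determine $n(\ep)$ exactly, and we do not expect the number six to be optimal.

The lower bound is not an artifact of the $L^1$ norm. Suppose that $\mu$ has no atoms. The proof produces a normalized indicator $f$ with $\|f\|=1$ and $I(f)\ge\frac12\Psi(n+\frac12)$, for which $I_n(f)=0$ with probability at least $e^{-1/2}$. The self-normalized estimate $J_n(f):=I_n(f)/I_n(1)$ fails on the same event. In the other direction, $J_n(f)-I(f)=I_n(f-I(f))/I_n(1)$ and $\pp(I_n(1)<\frac12)\le\ee|I_n(1)-1|$. Hence for all $s>0$,
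\[
\pp\bigl(|J_n(f)-I(f)|>2s\|f\|\bigr)\le(1+1/s)\,\Psi(n-6)\,.
\]

When high confidence is wanted, one should also allow other uses of the sample. Call an \emph{estimator} any measurable function $T$ of the pairs $(X_i,f(X_i))$, $i\le n$. It may depend on $\mu$, $\nu$ and $\ep$. For $0<\ep<1$, let
\[
\delta_n(\ep):=\inf_T\sup_{\|f\|\le1}\pp(|T-I(f)|\ge\ep)\,.
\]
The third theorem identifies the rate of decay of $\delta_n(\ep)$.

\begin{thm}\label{allthm}
Let $0<\ep<1$. Define $a>0$ and $H$ by
\[
\int\Bigl(1-\frac{a^2}{\rho^2}\Bigr)^+d\nu=\ep^2\,,\qquad H:=\int\Bigl(1-\frac a\rho\Bigr)^+d\mu\,.
\]
Then $H\le\beta(H)\le\ep^2\le\beta(2H)$, and for every $n$ an explicit estimator achieves
\[
\delta_n(\ep)\le2(1-H)^n\,.
\]
If $\mu$ has no atoms, then
\[
\delta_n(\ep)\ge\frac12(1-H)^n\exp\biggl(-\sqrt{\frac{2nH}{1-H}}\biggr)\,.
\]
\end{thm}

Thus, for atomless $\mu$ and $\ep,\delta\le1/2$, the least sample size at which some estimator has accuracy $\ep$ with confidence $1-\delta$ is
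\[
\frac{\log(1/\delta)+O(\sqrt{\log(1/\delta)})}{-\log(1-H)}\,,
\]
where the implied constant is universal.

The next proposition explains when the Kullback--Leibler divergence enters. For $0<p<1$, let $a(p):=\inf\{a:\pp(\rho(Y)>a)\le p\}$.

\begin{prop}\label{quantprop}
For $\ep^2/4<p<1$,
\[
\frac{\log(4p/\ep^2)}{2p}\,a(p)\le N(\ep)\le\frac{2}{\ep^2}\,a(\ep^2/4)\,.
\]
\end{prop}

So the sample size is set by an upper quantile of $\log\rho(Y)$. The mean $L$ can stand in for that quantile when $\log\rho(Y)$ is concentrated. Here are two small examples; large systems are treated in Section \ref{gibbs}.

\begin{ex}[Plain Monte Carlo]
Let $\mu=\nu$ be atomless. Then $\beta(u)=\min\{u,1\}$, and $N(\ep)=2/(e\ep^2)$ for $\ep\le1$. For comparison, \eqref{cd} asks for $\ep^{-4}$ samples and the variance bound asks for $\ep^{-2}$. The normal approximation suggests $2/(\pi\ep^2)$, which is too few.
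\end{ex}

\begin{ex}[Heavy-tailed weights]
Let $\mu$ be uniform on $(0,1)$ and let $\rho(x)=\kappa x^{\kappa-1}$, where $0<\kappa\le1$. Then $\beta(u)=u^\kappa$ on $[0,1]$, and for $\ep\le1$,
\[
N(\ep)=\frac{\kappa}{2e}\Bigl(\frac2\ep\Bigr)^{2/\kappa}.
\]
Take $\kappa=1/2$ and $\ep=0.1$. The weights have infinite variance, $e^L=e/2$, and \eqref{cd} asks for about $3.3\times10^5$ samples. Theorem \ref{sizethm} shows that $14715\le n(\ep)\le14722$.
\end{ex}

\vskip.2in
\noindent{\bf Review of the literature.}
Besides \cite{cd}, sufficient sample sizes in terms of the second moment of the weights were given by Agapiou et al.\ \cite{apss}, and necessary ones in terms of $f$-divergences by Sanz-Alonso \cite{sa}. Coste and Goldman \cite{cg} study the error in Wasserstein distance.

Two recent papers are closest to this one. Beh, Flayac, Morio and Simatos \cite{bfms} prove that, along a sequence of problems, $I_n(1)\to1$ in probability if and only if $\rho(Y)/n\to0$ in probability. This settles the question of consistency, but does not give the error at a given $n$. Block and Shetty \cite{bs} bound the sample size for normalizing constants, and for importance sampling, by an integrated tail of $\rho(Y)$. Their bounds hold up to constant factors, and their lower bounds for normalizing constants use specially constructed families of targets. Theorems \ref{errthm}--\ref{allthm} apply to each given pair $(\mu,\nu)$ and lose no constant factor in the sample size. They concern the worst $f$ in the ball. For a single $f$, the size of $\ee|I_n(f)-I(f)|$ is known up to constants from the work of Klass \cite{klass}.

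Splitting the weights at a level $a$ is the method of \cite{cd}, and truncated weights were studied by Ionides \cite{ionides}. The estimator in Theorem \ref{allthm} is modeled on that of Catoni \cite{catoni}. The idea of matching an additive estimator to the Hellinger affinity of a hardest pair of alternatives comes from Juditsky and Nemirovski \cite{jn}. Work related to our main probabilistic tool is discussed in the next section.

\section{The mean absolute deviation of a sum}\label{mad}
The lower bound in Theorem \ref{errthm} comes from the chance that the sample misses a set altogether. The upper bound says that nothing worse can happen. Already for $\mu=\nu$ this requires the following inequality.

\begin{thm}\label{madthm}
Let $Z_1,\ldots,Z_n$ be i.i.d.\ with mean zero and variance $\sigma^2$. Then
\[
\ee|Z_1+\cdots+Z_n|\le\sqrt{\frac2e}\,\Bigl(1+\frac1n\Bigr)^{3/2}\sigma\sqrt n\,.
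\]
\end{thm}

The constant $\sqrt{2/e}$ cannot be lowered. Indeed, centered Bernoulli variables with parameter $1/(2n)$ give the value $\sigma\sqrt{2n}\,(1-\frac1{2n})^{n-1/2}$.

Li and Prokhorov \cite{lp} found this value as the maximum over two-point laws. Their preprint also asserts that it is the maximum over all laws, which is slightly stronger than Theorem \ref{madthm}. So we claim neither the constant nor the extremal law as new. We have not verified their argument for general laws, and we do not use it. An independent proof seems desirable, because the companion tail bound \cite[Proposition 1]{lp}, in the version we consulted, conflicts with the central limit theorem: it bounds the probability of falling three standard deviations below the mean by a quantity tending to $e^{-9}$. Our proof starts from the classical linearization and quadratic majorant for moment problems \cite{hs, isii}, and then uses exponential tilting. For optimal lower bounds on the mean absolute deviation, see Mattner \cite{mattner}.

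Theorem \ref{madthm} enters through a bound on how much one sample point can reveal about a likely event.

\begin{prop}\label{levelprop}
Let $E$ be an event determined by $X_1,\ldots,X_n$ and invariant under their permutations, with $\alpha:=\pp(E)>0$. Put
\[
d(x):=\pp(E\mid X_1=x),\qquad \chi:=\frac{\var(d(X_1))}{\alpha^2},\qquad t:=\frac{n}{(1+1/n)^6}\,.
\]
Then $\alpha^2\chi\le1/(2et)$. If $\alpha\ge e^{-1/2}$, then also $\alpha\le e^{-t\chi}$.
\end{prop}

The event that no sample point falls in a set of mass $u$ has $\alpha=(1-u)^n$ and $\chi=u/(1-u)$, so the proposition is asymptotically sharp. It is a relative of the level-one inequality on the discrete cube \cite{tal}. For $n=2$ the underlying extremal problem is that of Ahlswede and Katona \cite{ak} on the degrees of a graph.

\section{Large systems and Gibbs measures}\label{gibbs}
Consider a sequence of pairs $(\mu_k,\nu_k)$. Let $V_k=\log\rho_k(Y_k)$, and let $N_k$ and $a_k$ be the corresponding functions from Section \ref{theory}. Write $\Phi$ and $\varphi$ for the standard normal distribution function and density. The next theorem describes the inside of the cut-off window found in \cite{cd}.

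\begin{thm}\label{clthm}
Fix $\ep\in(0,2)$ and define $z$ by $1-\Phi(z)=\ep^2/4$. Suppose that $\sigma_k\to\infty$ and that $(V_k-L_k)/\sigma_k$ converges in law to the standard normal, for some constants $L_k$.
\begin{enumerate}
\item[\textup{(i)}] We have $\log N_k(\ep)=L_k+z\sigma_k+o(\sigma_k)$.
\item[\textup{(ii)}] Suppose also that for each $h>0$,
\begin{equation}\label{llt}
\sup_x\Bigl|\sigma_k\pp(x<V_k\le x+h)-h\,\varphi\Bigl(\frac{x-L_k}{\sigma_k}\Bigr)\Bigr|\to0\,.
\end{equation}
Then
\[
N_k(\ep)\sim\frac{2}{e\ep^2}\,a_k(\ep^2/4)\,.
\]
\end{enumerate}
\end{thm}

\begin{ex}[Independent particles]
Let $G_\theta$ have density $e^{-\theta U-F(\theta)}$ with respect to an atomless measure. Let $\theta_0<\theta$ be interior points of the domain of $F$, and suppose that $U$ is non-lattice under $G_\theta$. Take $\mu_k=G_{\theta_0}^{\otimes k}$ and $\nu_k=G_\theta^{\otimes k}$. Then $V_k$ is a sum of $k$ i.i.d.\ terms, with mean and standard deviation
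\[
L_k=k\bigl(F(\theta_0)-F(\theta)+(\theta-\theta_0)F'(\theta)\bigr),\qquad\sigma_k=(\theta-\theta_0)\sqrt{kF''(\theta)}\,,
\]
and third cumulant $c_k=k(\theta-\theta_0)^3F'''(\theta)$.

For non-lattice sums with finite variance, \eqref{llt} is Stone's local limit theorem \cite{stone}. With a finite third moment, Esseen's expansion \cite[Section XVI.4]{feller} states that, uniformly in $x$,
\[
\pp(V_k\le L_k+x\sigma_k)=\Phi(x)+\frac{c_k}{6\sigma_k^3}(1-x^2)\varphi(x)+o(k^{-1/2})\,.
\]
This determines $\log a_k(\ep^2/4)$ up to $o(1)$. Theorems \ref{sizethm} and \ref{clthm} then give
\[
n(\ep)\sim\frac{2}{e\ep^2}\exp\biggl(L_k+z\sigma_k+\frac{(\theta-\theta_0)F'''(\theta)}{6F''(\theta)}(z^2-1)\biggr)\,.
\]
For $\ep<1$, the bound \eqref{cd} asks for $\exp(L_k+2z\sigma_k+O(1))$ samples.
\end{ex}

\section{Proofs}\label{proofs}
The results are proved in the order in which they were stated. Theorem \ref{errthm} uses Proposition \ref{levelprop}, which uses Theorem \ref{madthm}, which uses Lemma \ref{keylmm}.

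\begin{proof}[Proof of Theorem \ref{errthm}]
Let $\|f\|\le1$ and $E=\{I_n(f)>I(f)\}$. Let $\alpha=\pp(E)$ and $d(x)=\pp(E\mid X_1=x)$. By unbiasedness, symmetry and the Cauchy--Schwarz inequality,
\[
\ee|I_n(f)-I(f)|=2\,\ee[(I_n(f)-I(f))1_E]=2\int f\,(d-\alpha)\,d\nu\le2\|d-\alpha\|\,.
\]
The last norm is unchanged when $E$ is replaced by its complement. We may therefore assume that $\alpha\ge1/2$, so that $|d-\alpha|\le\alpha$. Let $\chi$ and $t$ be as in Proposition \ref{levelprop}. Since $\rho\le a+(\rho-a)^+$,
\[
\|d-\alpha\|^2\le a\int(d-\alpha)^2d\mu+\alpha^2\Delta(a)=\alpha^2(a\chi+\Delta(a))
\]
for every $a\ge0$. By \eqref{np}, it follows that $\|d-\alpha\|^2\le\alpha^2\beta(\chi)$.

If $\alpha\ge e^{-1/2}$, Proposition \ref{levelprop} gives $\alpha^2\beta(\chi)\le e^{-2t\chi}\beta(\chi)\le\Psi(t)^2/4$. If $\alpha<e^{-1/2}$, put $u=1/(2t)$. The concavity and monotonicity of $\beta$, together with the first bound of the proposition, give
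\[
\alpha^2\beta(\chi)\le\beta(u)\max\{\alpha^2,\alpha^2\chi/u\}\le e^{-1}\beta(u)=e^{-2tu}\beta(u)\le\Psi(t)^2/4\,.
\]
Thus $R_n\le\Psi(t)$. Since $t\ge n-6$ and $\Psi$ is nonincreasing, the upper bound follows.

For the lower bound, take a set $A$ with $\nu(A)>0$ and let $f=1_A/\sqrt{\nu(A)}$. If no sample point lies in $A$, then $I_n(f)=0$. Hence
\begin{equation}\label{miss}
R_n\ge2\,\ee(I(f)-I_n(f))^+\ge2(1-\mu(A))^n\sqrt{\nu(A)}\,.
\end{equation}
Now let $t=n+\frac12$, and assume that $2n\eta<1$, since otherwise there is nothing to prove. The ratio $\beta(u)/u$ is nonincreasing, and $ue^{-2tu}$ decreases for $u\ge1/(2t)$. So the supremum defining $\Psi(t)$ is attained at some $u\in(0,1/(2t)]$. For this $u$,
\[
(1-u)^n\ge e^{-nu/(1-u)}\ge e^{-tu}\ge e^{-1/2}\,.
\]
An optimal test at level $u$ equals $1$ on a set $\{\rho>a\}$, is constant on $\{\rho=a\}$, and vanishes elsewhere. Replacing the constant by the indicator of a suitable subset of $\{\rho=a\}$, we get a set $A$ with
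\begin{equation}\label{set}
\mu(A)\le u+\eta\quad\text{and}\quad\nu(A)\ge\beta(u)\,.
\end{equation}
Since $u\le1/3$, we have $(1-u-\eta)^n\ge(1-2n\eta)(1-u)^n$. Substituting in \eqref{miss} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sizethm}]
The number $N(\ep)$ is positive, as $u=1$ shows, and finite, because $\beta(u)\to0$ as $u\to0$. By the definitions, $\Psi(t)\le\ep$ if and only if $t\ge N(\ep)$. So Theorem \ref{errthm} gives $n(\ep)\le\lceil N(\ep)\rceil+6$ and, when $\mu$ has no atoms, $n(\ep)+\frac12\ge N(\ep)$. The formula in terms of sets follows from $\nu(A)\le\beta(\mu(A))$ and the construction \eqref{set} with $\eta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{allthm}]
The function $a\mapsto\int(1-a^2/\rho^2)^+d\nu$ is continuous, goes from $1$ to $0$, and is strictly decreasing while positive. So $a$ and $H$ are well defined and continuous in $\ep$. Put $h=(1-a/\rho)^+$, with $h=0$ where $\rho=0$. Then
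\[
\ep^2=\int(2h-h^2)\,d\nu,\qquad aH=\int h(1-h)\,d\nu,\qquad\Delta(a)=\int h\,d\nu\,.
\]
Hence $\beta(H)\le aH+\Delta(a)=\ep^2$. The test $2h-h^2$ shows that $\beta(2H)\ge\ep^2$. We also get
\[
\alpha:=1-H=1+\frac1{2a}\biggl(\int h^2d\nu-\ep^2\biggr)\,.
\]

To define the estimator, let $r=\rho(x)/a$ and $v=\ep f(x)$, and put
\[
D_\pm(x):=1+\frac r2\bigl(h(x)^2\pm2v+v^2\bigr)\,.
\]
We claim that $D_+D_-\ge1$. If $r\le1$, then $D_+D_-\ge1+r(1-r)v^2$. If $r>1$, then $D_\pm=\frac1{2r}+\frac r2(1\pm v)^2$, and the Cauchy--Schwarz inequality gives $D_+D_-\ge\frac14(|1+v|+|1-v|)^2\ge1$. This proves the claim. As $D_++D_->0$, both factors are positive. So $\phi:=\frac12\log(D_+/D_-)$ satisfies $e^{\pm\phi}\le D_\pm$. With $\lambda:=\ep/(a\alpha)$, let
\[
T:=\frac1{n\lambda}\sum_{i=1}^n\phi(X_i)\,.
\]
For $\|f\|\le1$,
\[
\ee e^{\pm\phi(X_1)}\le\int D_\pm\,d\mu\le\alpha+\frac\ep a(\ep\pm I(f))\le\alpha e^{\lambda(\ep\pm I(f))}\,.
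\]
Markov's inequality gives $\pp(\pm(T-I(f))\ge\ep)\le\alpha^n$, which is the upper bound.

For the lower bound, let $T$ be an estimator whose failure probability is at most $\delta$ for all $\|f\|\le1$. Take $\ep'\in(\ep,1)$, and from now on let $h$, $H$ and $\alpha$ be the quantities associated with $\ep'$. Put $m=\sqrt{2h-h^2}$. Let $P_\pm$ be the law of a pair $(X,S)$, where $X\sim\mu$, $S\in\{-1,1\}$ and $\ee(S\mid X)=\pm m(X)$.

Partition $\mx$ into finitely many cells, each of mass at most $1/M$ under both $\mu$ and $\nu$. Attach an independent uniform variable $U_j$ on $[0,1]$ to the $j$th cell. For $x$ in that cell, let $s_\pm(x)=1$ if $U_j\le(1\pm m(x))/2$, and $s_\pm(x)=-1$ otherwise. The random functions $f_\pm=ms_\pm/\ep'$ have norm one. Moreover, $I(f_\pm)$ has mean $\pm\ep'$ and variance at most $1/(M\ep'^2)$.

Except with probability $n^2/M$, the sample points lie in distinct cells. So the law of $(X_i,s_\pm(X_i))_{i\le n}$ is within $n^2/M$ of $P_\pm^n$ in total variation. Regard $T$ as a function of these pairs. It fails if $T\le0$ and $I(f)\ge\ep$, or if $T>0$ and $I(f)\le-\ep$. Letting $M\to\infty$ gives
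\[
2\delta\ge P_+^n(T\le0)+P_-^n(T>0)\ge\int\min\{dP_+^n,dP_-^n\}\,.
\]
The measure $\sqrt{dP_+\,dP_-}$ has total mass $\int(1-h)\,d\mu=\alpha$. Let $Q$ be its normalization, under which $S$ is a fair sign independent of $X$. Put $\ell=\operatorname{artanh}m$. Then $\cosh\ell=1/(1-h)$, so $\ell^2\le2h/(1-h)$ and $\ee_Q\ell^2\le2H/\alpha$. By Jensen's inequality, the last integral equals
\[
\alpha^n\,\ee_{Q^n}\exp\biggl(-\biggl|\sum_{i=1}^nS_i\ell(X_i)\biggr|\biggr)\ge\alpha^n\exp\bigl(-\sqrt{2nH/\alpha}\bigr)\,.
\]
Let $\ep'\downarrow\ep$ to conclude.
\end{proof}

\begin{proof}[Proof of Proposition \ref{quantprop}]
By \eqref{np} and the inequality $\log(1+x)\le x$,
\begin{equation}\label{nup}
\Delta(a)\le\ep^2/4\quad\text{implies}\quad N(\ep)\le2a/\ep^2\,.
\end{equation}
Since $\Delta(a)\le\pp(\rho(Y)>a)$, this applies with $a=a(\ep^2/4)$. For the lower bound, note that $\pp(\rho(Y)\ge a(p))\ge p$. So some multiple of the indicator of $\{\rho\ge a(p)\}$ is a test with power $p$ and level at most $p/a(p)$. Take $u=p/a(p)$ in \eqref{ndef}.
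\end{proof}

The following lemma is the analytic core of Theorem \ref{madthm}. Equality holds in it when $\xi\equiv1$ or $\xi\equiv-1$.

\begin{lmm}\label{keylmm}
Let $\xi$ be a random variable with values in $[-1,1]$, and let
\[
\Lambda(s):=\ee\,\frac{e^{s\xi}-1-s\xi}{2\xi^2}\,,
\]
where the ratio is read as $s^2/4$ when $\xi=0$. Then
\[
\int_{-\infty}^\infty\ee(e^{s\xi/2})\,e^{-\Lambda(s)}\,ds\ge2\sqrt e\,.
\]
\end{lmm}

\begin{proof}
Put $w=(1+\xi)/2$ and $q=\ee(1-w)$. We will show that
\begin{equation}\label{half}
K:=\int_0^\infty\ee(e^{s\xi/2})\,e^{-\Lambda(s)}\,ds\ge2-2q(2-\sqrt e)\,.
\end{equation}
Replacing $\xi$ by $-\xi$ turns $K$ into the integral over $(-\infty,0)$, and $q$ into $1-q$. Adding the two inequalities then proves the lemma.

For $s\ge0$, define
\[
c:=1+\int_0^se^{r\xi}dr,\qquad c_-:=2-e^{-s},\qquad\Gamma:=e^s\bigl(\exp(e^{-s}/2)-1\bigr)\,.
\]
Then $\ee c=1+2\Lambda'$. Also, $c$ is increasing in $\xi$ and equals $c_-$ at $\xi=-1$. The function $\Gamma$ satisfies $2\Gamma'=c_-\Gamma-1$. Expanding the exponential shows that it is positive and decreasing, so $\Gamma\le\Gamma(0)=\sqrt e-1<2/3$.

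Let $G:=1-q(1-\Gamma)$, so that the right side of \eqref{half} is $2G(0)$. Since
\[
-2\frac{d}{ds}\bigl(Ge^{-s/2-\Lambda}\bigr)=(G\,\ee c-2G')\,e^{-s/2-\Lambda}\,,
\]
we have
\begin{equation}\label{resid}
K-2G(0)=\int_0^\infty D(s)\,e^{-s/2-\Lambda(s)}\,ds\,,
\end{equation}
where
\begin{align*}
D&=\ee e^{sw}-G\,\ee c+2G'\\
&=\ee(e^{sw}-c)+q(c_--1)+(1-\Gamma)\,q\,\ee(c-c_-)\,.
\end{align*}
The variable $1-w$ is decreasing in $\xi$, while $c-c_-$ is increasing and nonnegative. Chebyshev's association inequality gives $q\,\ee(c-c_-)\ge\ee[(1-w)(c-c_-)]$. Using $1-\Gamma\ge1/3$, we obtain $D\ge\ee W$, where
\[
W:=e^{sw}-c+(1-w)(c_--1)+\tfrac13(1-w)(c-c_-)\,.
\]

We next bound $W$ from below, for each value of $w\in[0,1]$. It vanishes at $s=0$, and
\[
e^s\,\frac{\partial W}{\partial s}=we^{s(1+w)}-\frac{2+w}3e^{2sw}+\frac23(1-w)=\sum_{j\ge1}\tau_j\frac{s^j}{j!}\,,
\]
where $\tau_j=w(1+w)^j-\frac13(2+w)(2w)^j$. Direct calculation gives
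\[
\tau_1=-\tfrac13w(1-w),\qquad\tau_2=\tfrac13w(1-w)(3+w)\,.
\]
Because $2w\le1+w$, we have $\tau_j\ge(1+w)^{j-2}\tau_2\ge w(1-w)$ for all $j\ge2$. Therefore $e^s\,\partial W/\partial s\ge w(1-w)(e^s-1-4s/3)$. Integration gives
\[
W\ge w(1-w)\Bigl(s-\frac73+\frac{7+4s}3e^{-s}\Bigr)=w(1-w)\,e^{-s}\sum_{j\ge2}\Bigl(j-\frac73\Bigr)\frac{s^j}{j!}\,.
\]
Keeping three terms, we get $W\ge w(1-w)e^{-s}s^2g(s)$, where
\[
g(s):=-\frac16+\frac s9+\frac{5s^2}{72}\,.
\]
By \eqref{resid}, it remains to show that
\begin{equation}\label{last}
\int_0^\infty s^2g(s)\,\omega(s)\,ds\ge0,\qquad\omega(s):=e^{-3s/2-\Lambda(s)}\,.
\end{equation}

Since $\xi\le1$, we have $\Lambda'(s)\le(e^s-1)/2$. So for $0\le s<3$,
\[
-(\log\omega)'(s)\le1+\frac{e^s}2\le\frac6{3-s}\,.
\]
The second inequality says that $(3-s)(2+e^s)\le12$. It holds because $(3-s)e^s\le2e<6$ on $[0,1]$ and $(3-s)e^s\le e^2<8$ on $[1,3]$. Thus $\omega(s)/(1-s/3)^6$ is nondecreasing on $[0,3)$.

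On $[0,\infty)$ the function $g$ changes sign once, from negative to positive, at a point $s_0\in(0,1)$. Let $C>0$ be the value of the above ratio at $s_0$. Then the integral in \eqref{last} is at least
\[
C\int_0^3s^2g(s)(1-s/3)^6\,ds\,.
\]
Under the probability density proportional to $s^2(1-s/3)^6$, the variable $s/3$ is Beta$(3,7)$. So $s$ has mean $9/10$ and second moment $54/55$, and the mean of $g$ is
\[
-\frac16+\frac1{10}+\frac3{44}=\frac1{660}>0\,.
\]
This proves \eqref{last}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{madthm}]
Let $S=Z_1+\cdots+Z_n$ and $\gamma=1+1/n$. The laws with mean zero and variance at most $1/n$ form a weakly compact convex set. On this set $\ee S^+$ is continuous, by uniform integrability. Let $P$ be a maximizer and let $m>0$ be the maximum. By scaling, $P$ has variance exactly $1/n$. Since $\ee|S|=2\ee S^+$, it suffices to show that
\begin{equation}\label{goal}
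m\le\gamma^{3/2}/\sqrt{2e}\,.
\end{equation}
From now on, the $Z_i$ have law $P$.

\medskip
\noindent\emph{Step 1: conditions at the maximum.}
Let $T=-(Z_2+\cdots+Z_n)$ and $g(z)=\ee(z-T)^+$, so that $\int g\,dP=m$. The derivative of $\ee S^+$ at $P$, along the segment towards another admissible law $Q$, is $n\int g\,d(Q-P)$. So $P$ maximizes $\int g\,dQ$ among admissible laws.

The supremum of $\int g\,dQ$ over laws with mean $x$ and second moment $y$ is a finite concave function on the open set $\{y>x^2\}$. Let $(b,c)$ be a supergradient at $(0,1/n)$. Letting $Q$ approach a point mass, we find that
\[
g(z)\le q(z):=m-c/n+bz+cz^2\qquad\text{for all }z\,.
\]
Since $\int(q-g)\,dP=0$, equality holds on the support of $P$. At such a point the convex function $g$ is touched from above by $q$, and so it is differentiable. Thus
\begin{equation}\label{foc}
\pp(T<z)=\pp(T\le z)=b+2cz\qquad\text{for }z\in\operatorname{supp}P\,.
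\end{equation}
It follows that $m=n\,\ee(Z_11_{\{T<Z_1\}})=2c$.

By Jensen's inequality, $q(z)\ge g(z)\ge z^+$. The discriminants of $q(z)$ and $q(z)-z$ are therefore nonpositive, which gives $b^2\le2m^2$ and $(1-b)^2\le2m^2$. By \eqref{foc}, $0\le b+mz\le1$ on the support. Hence
\begin{equation}\label{range}
\operatorname{supp}P\subseteq[-\sqrt2,\sqrt2]\,.
\end{equation}

Let $z'<z$ be points of the support. Then $\pp(z'<T<z)=m(z-z')$, and
\[
\ee(z-T;\,z'<T<z)=g(z)-g(z')-(z-z')g'(z')=\tfrac12m(z-z')^2\,.
\]
So the conditional mean of $T$ on $(z',z)$ is the midpoint of that interval. For $\theta\in\rr$, put $\ell_\theta(z)=\ee(e^{-\theta T};\,T<z)$. Jensen's inequality gives
\begin{equation}\label{mid}
\ell_\theta(z)-\ell_\theta(z')\ge m(z-z')\,e^{-\theta(z+z')/2}\,.
\end{equation}

\medskip
\noindent\emph{Step 2: tilting.}
Let $Z$ and $Z'$ be independent with law $P$. Put $M(\theta)=\ee e^{\theta Z}$ and $A(\theta)=M(\theta/2)$, and consider
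\[
p(\theta):=M(\theta)^{-n}\,\ee(e^{\theta S};\,S>0)\in[0,1]\,.
\]
The last expectation equals $\ee[e^{\theta Z}\ell_\theta(Z)]$. By symmetry, its derivative equals $n\,\ee[Ze^{\theta Z}\ell_\theta(Z)]$. Therefore, by \eqref{mid},
\begin{align*}
p'(\theta)&=\frac n2M^{-n-1}\,\ee\bigl[(Z-Z')(\ell_\theta(Z)-\ell_\theta(Z'))e^{\theta(Z+Z')}\bigr]\\
&\ge\frac{nm}2M^{-n-1}\,\ee\bigl[(Z-Z')^2e^{\theta(Z+Z')/2}\bigr]\\
&=4nm\,(AA''-A'^2)\,M^{-n-1}\,.
\end{align*}
Integrating over $\rr$, we get $1\ge mJ$, where
\[
J:=4n\int_{\rr}(AA''-A'^2)\,M^{-n-1}\,d\theta\,.
\]

\medskip
\noindent\emph{Step 3: a lower bound for $J$.}
We have $1\le A\le\sqrt M$. By \eqref{range}, $|A'|\le A$, $|A''|\le A$ and $|M'|\le\sqrt2M$. Also, $M$ grows exponentially in both directions. So the integrals below converge and the boundary terms vanish. Integration by parts gives
\[
J=4n\int A'\bigl((n+1)AM'-2A'M\bigr)M^{-n-2}\,d\theta\,.
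\]
The function $(\log M)'$ is increasing and vanishes at zero, and $2A'/A$ is its value at $\theta/2$. Hence $0\le2A'^2M\le AA'M'$. Using this, then $A\ge1$, and integrating by parts once more,
\[
J\ge4n^2\int A'M'M^{-n-2}\,d\theta=\frac{n^2}{n+1}\int M''(\theta/2)\,M(\theta)^{-n-1}\,d\theta\,.
\]

Let $Z^*$ have the probability law $nz^2P(dz)$. Put $\xi=Z^*/\sqrt{2\gamma}$ and $s=\sqrt{2\gamma}\,\theta$. Then $|\xi|\le1$ by \eqref{range}, and in the notation of Lemma \ref{keylmm},
\[
nM''(\theta/2)=\ee e^{s\xi/2},\qquad(n+1)(M(\theta)-1)=\Lambda(s)\,.
\]
Since $M\le e^{M-1}$, the lemma gives
\[
J\ge\frac1{\gamma\sqrt{2\gamma}}\int_{\rr}\ee(e^{s\xi/2})\,e^{-\Lambda(s)}\,ds\ge\frac{\sqrt{2e}}{\gamma^{3/2}}\,.
\]
Together with $mJ\le1$, this proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{levelprop}]
Put $\lambda=(1+1/n)^3$, so that $t=n/\lambda^2$. Let $S=\sum_i(d(X_i)-\alpha)$. Then $n\var(d(X_1))=\ee(S1_E)\le\frac12\ee|S|$, and Theorem \ref{madthm} gives
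\begin{equation}\label{global}
n\var(d(X_1))\le\frac\lambda{2e}\,.
\end{equation}
This implies the first claim. The argument for \eqref{global} works on any probability space. In place of symmetry, it needs only that $\pp(E\mid X_i=x)$ be the same function for all $i$.

For the second claim we apply \eqref{global} to a larger event. We may assume that $\alpha<1$. Let $l=\log(1/\alpha)\in(0,\frac12]$, $k=\lfloor1/(2l)\rfloor$ and $m=kn$. Then $y:=2kl$ lies in $(\frac12,1]$.

Take $u\in[0,1)$. Adjoin a new point $*$ to $\mx$, and draw $m$ independent points from $(1-u)\mu+u\delta_*$. Consider the event that no point equals $*$ and that $E$ holds for each of $k$ consecutive blocks of $n$ points. Its probability is $\alpha^k(1-u)^m$. Given that a specified point equals $x$, its conditional probability is $\alpha^{k-1}(1-u)^{m-1}d(x)$ for $x\in\mx$, and zero for $x=*$. The variance of this function is $\alpha^{2k}(1-u)^{2m-1}(\chi+u)$. As $(1+1/m)^3\le\lambda$, inequality \eqref{global} yields
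\begin{equation}\label{pad}
2m\,e^{-y}(1-u)^{2m-1}(\chi+u)\le\lambda/e\,.
\end{equation}

Let $x=2m\chi$. If $x\le1$, choose $u=(1-x)/(2m)$. Then $(1-u)^{2m-1}\ge e^{-2mu}=e^{x-1}$, and \eqref{pad} gives
\[
x\le y+\log\lambda\le y(1+2\log\lambda)\le\lambda^2y\,.
\]
If $x>1$, choose $u=0$. Then $x\le\lambda e^{y-1}$, and in particular $e^{1-y}\le\lambda$. Since $y\ge1/2$, we have $1/y\le e^{2(1-y)}$. So $x/y\le\lambda e^{1-y}\le\lambda^2$. In both cases $x\le\lambda^2y$, which says that $t\chi\le l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{clthm}]
For each fixed $p\in(0,1)$, the hypothesis gives
\[
\log a_k(p)=L_k+\Phi^{-1}(1-p)\,\sigma_k+o(\sigma_k)\,.
\]
Part (i) follows from Proposition \ref{quantprop} on letting $p\downarrow\ep^2/4$.

For part (ii), put $p=\ep^2/4$, $\ell_k=\log a_k(p)$ and $\kappa_k=\varphi(z)/\sigma_k$. By \eqref{llt}, the law of $V_k-\ell_k$, divided by $\kappa_k$, converges vaguely to Lebesgue measure and gives uniformly bounded mass to unit intervals. In particular, $\pp(V_k>\ell_k)=p+o(\kappa_k)$.

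Fix $x\in\rr$, and let $a=e^{\ell_k-x}$ and $A=\{\rho_k>a\}$. Then
\begin{align*}
\nu_k(A)&=p+\kappa_k(x+o(1))\,,\\
a\,\mu_k(A)&=\ee(e^{\ell_k-x-V_k};\,V_k>\ell_k-x)=\kappa_k(1+o(1))\,.
\end{align*}
If $x<1$, then $\Delta(a)=\nu_k(A)-a\mu_k(A)\le p$ for large $k$. So \eqref{nup} gives $N_k(\ep)\le e^{\ell_k-x}/(2p)$. If $x=1$, then
\[
N_k(\ep)\ge\frac{\log(\nu_k(A)/p)}{2\mu_k(A)}=(1+o(1))\,\frac{e^{\ell_k-1}}{2p}\,.
\]
Letting $x\uparrow1$ in the upper bound completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{apss} S. Agapiou, O. Papaspiliopoulos, D. Sanz-Alonso and A. M. Stuart (2017). Importance sampling: intrinsic dimension and computational cost. \emph{Statist. Sci.} {\bf 32}, 405--431.

\bibitem{ak} R. Ahlswede and G. O. H. Katona (1978). Graphs with maximal number of adjacent pairs of edges. \emph{Acta Math. Acad. Sci. Hungar.} {\bf 32}, 97--120.

\bibitem{bfms} J. Beh, E. Flayac, J. Morio and F. Simatos (2026). Consistency considerations for rare-event importance sampling. arXiv:2611.10094.

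\bibitem{bs} A. Block and A. Shetty (2026). Partition function estimation under bounded $f$-divergence. arXiv:2602.23535.

\bibitem{catoni} O. Catoni (2012). Challenging the empirical mean and empirical variance: a deviation study. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} {\bf 48}, 1148--1185.

\bibitem{cd} S. Chatterjee and P. Diaconis (2018). The sample size required in importance sampling. \emph{Ann. Appl. Probab.} {\bf 28}, 1099--1135.

\bibitem{cg} S. Coste and M. Goldman (2026). The Wasserstein cost of importance sampling. arXiv:2605.30055.

\bibitem{feller} W. Feller (1971). \emph{An Introduction to Probability Theory and Its Applications}, Vol. II, 2nd ed. Wiley, New York.

\bibitem{hs} W. Hoeffding and S. S. Shrikhande (1955). Bounds for the distribution function of a sum of independent, identically distributed random variables. \emph{Ann. Math. Statist.} {\bf 26}, 439--449.

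\bibitem{ionides} E. L. Ionides (2008). Truncated importance sampling. \emph{J. Comput. Graph. Statist.} {\bf 17}, 295--311.

\bibitem{isii} K. Isii (1962). On sharpness of Tchebycheff-type inequalities. \emph{Ann. Inst. Statist. Math.} {\bf 14}, 185--197.

\bibitem{jn} A. B. Juditsky and A. S. Nemirovski (2009). Nonparametric estimation by convex programming. \emph{Ann. Statist.} {\bf 37}, 2278--2300.

\bibitem{klass} M. J. Klass (1980). Precision bounds for the relative error in the approximation of $E|S_n|$ and extensions. \emph{Ann. Probab.} {\bf 8}, 350--367.

\bibitem{lp} Z. Li and A. Prokhorov (2024). Improved semi-parametric bounds for tail probability and expected loss: theory and applications. arXiv:2404.02400.

\bibitem{mattner} L. Mattner (2003). Mean absolute deviations of sample means and minimally concentrated binomials. \emph{Ann. Probab.} {\bf 31}, 914--925.

\bibitem{sa} D. Sanz-Alonso (2018). Importance sampling and necessary sample size: an information theory approach. \emph{SIAM/ASA J. Uncertain. Quantif.} {\bf 6}, 867--879.

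\bibitem{stone} C. Stone (1967). On local and ratio limit theorems. \emph{Proc. Fifth Berkeley Symp. Math. Statist. Probab.}, Vol. II, Part 2, 217--224.

\bibitem{tal} M. Talagrand (1996). How much are increasing sets positively correlated? \emph{Combinatorica} {\bf 16}, 243--258.

\end{thebibliography}
\end{document}
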